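\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath,enumerate}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Th}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Fact}[Def]{Fact}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\vep}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\Mon}{\mathbf{Mon}}
\newcommand{\GL}{\mathbf{GL}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
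\DeclareMathOperator{\Gal}{Gal}

\title[Finite monodromy of $F_C$ via a norm argument]{
  A short proof of the finiteness conditions for the monodromy group of Lauricella's $F_C$
}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  We give a short proof of Goto's conditions for the monodromy group of
  Lauricella's $F_C$ in $n\geq 3$ variables to be finite irreducible.
  The main step shows that certain algebraic integers vanish because all their conjugates
  have absolute value less than $1$.
  Neither Kato's theorem on Appell's $F_4$ nor the Schwarz list is used.
\end{abstract}

\maketitle

\section{Introduction}
For complex parameters $a$, $b$ and $c=(c_1,\dots,c_n)$, Lauricella's series
\begin{align*}
  F_C(a,b,c;x)=\sum_{m_1,\dots,m_n\geq 0}
  \frac{(a,m_1+\cdots+m_n)(b,m_1+\cdots+m_n)}{\prod_{k=1}^n (c_k,m_k)\,m_k!}\,
  x_1^{m_1}\cdots x_n^{m_n},
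\end{align*}
where $(a,m)=a(a+1)\cdots(a+m-1)$, solves a system $E_C(a,b,c)$ of rank $2^n$.
The cases $n=1$ and $n=2$ are Gauss' equation ${}_2E_1(a,b,c)$ and the system for Appell's $F_4$.
In these two cases, the parameters for which the monodromy group $\Mon$ is finite irreducible
were found by Schwarz \cite{Schwarz} and Kato \cite{Kato}, respectively.
For larger $n$, Goto proved the following.

\begin{Th}[{\cite[Theorem 1.1]{G-finite}}]\label{th:main}
  Let $n\geq 3$. Then $\Mon$ is finite irreducible if and only if
  the parameters satisfy both of the following:
  \begin{enumerate}[\rm (A)]
  \item Gauss' equation ${}_2E_1(a,b,c_k)$ has a finite irreducible monodromy group
    for every $k=1,\dots,n$;
  \item among the $n+2$ numbers
    $c_1,\dots,c_n$, $b-a$, $c_1+\cdots+c_n-a-b-(n-1)/2$,
    at least $n$ belong to $\frac12+\Z$.
  \end{enumerate}
\end{Th}

The proof in \cite{G-finite} reduces both implications to Kato's classification.
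It does so through direct product decompositions of the reflection subgroup, which refine \cite{GK},
through subquotients of $\Mon$, and through a transformation of the system at infinity.
Earlier, Bod \cite{Bod} had listed the irreducible algebraic functions $F_C$.
Her method combines Beukers' criterion for $A$-hypergeometric systems \cite{Beukers}
with the Schwarz list, expanded by computer into explicit parameter triples.

In this paper, we prove Theorem \ref{th:main} without any previous classification
and without induction on $n$.
The only results on $E_C(a,b,c)$ that we quote are the irreducibility condition and the
circuit matrices, which are also the starting point of \cite{G-finite}.
In Section \ref{section:form}, we show that finiteness is a condition on the position
of finitely many roots of unity on the unit circle.
Section \ref{section:proof} deduces the theorem from this.
The key is Lemma \ref{lem:key}: if $\om,\om',\om''$ are the images under
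$t\mapsto\exp(2\pi\sqrt{-1}\,t)$ of any three of the numbers in (B), then finiteness forces
all conjugates of
\[
  (1+\om)(1+\om')(1+\om'')
\]
into the open unit disk. This algebraic integer is therefore zero, and that is the condition (B).

Section \ref{section:form} follows the method of Beukers and Heckman \cite{BH}.
The criterion obtained there is the monodromy counterpart of the interlacing conditions
in \cite{Beukers} and \cite{Bod}, and the diagonal invariant form behind it appears in
\cite{G-monodromy}, \cite{GM} and \cite{Matsumoto}; we include full proofs but claim no novelty for it.
Testing a bound on a sum of arguments against all Galois conjugates is also a familiar
device (see, for example, \cite{KL}).
What appears to be new is Lemma \ref{lem:key} and the resulting direct derivation of (B).
We do not treat the structure of the finite groups, for which see \cite[Section 5]{G-finite}.

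\section{Preliminaries}
Put $\ex(t)=\exp(2\pi\sqrt{-1}\,t)$ and
\begin{align*}
  \al=\ex(a),\quad \be=\ex(b),\quad \ga_k=\ex(c_k),\quad
  \de=(-1)^{n+1}\frac{\ga_1\cdots\ga_n}{\al\be}.
\end{align*}
The letter $I$ denotes a subset of $\{1,\dots,n\}$, and $\ga_I=\prod_{k\in I}\ga_k$,
with $\ga_\emptyset=1$. If we write
\[
  (\om_1,\dots,\om_{n+2})=(\ga_1,\dots,\ga_n,\be\al^{-1},\de),
\]
then (B) says that \emph{at most two of the $\om_j$ differ from $-1$}.
Until Section \ref{section:proof}, we allow any $n\geq 1$.

\subsection{System of differential equations}
With $\theta_k=x_k\,\partial/\partial x_k$ and $\theta=\theta_1+\cdots+\theta_n$,
the system $E_C(a,b,c)$ is generated by the operators
\[
  \theta_k(\theta_k+c_k-1)-x_k(\theta+a)(\theta+b)\qquad(k=1,\dots,n).
\]
Analytic continuation of its solutions along loops avoiding the singular locus
defines the group $\Mon\subset\GL_{2^n}(\C)$.

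\begin{Fact}[\cite{HT}, \cite{GM}]\label{fact:irr}
  The group $\Mon$ is irreducible if and only if
  \begin{align}\label{eq:irr}
    \al\neq\ga_I \quad\text{and}\quad \be\neq\ga_I\qquad\text{for all } I.
  \end{align}
\end{Fact}
Here \cite{HT} proves that the system is reducible when (\ref{eq:irr}) fails, which gives an invariant
subspace of solutions, and \cite{GM} proves that $\Mon$ is irreducible when (\ref{eq:irr}) holds.

\subsection{Representation matrices of monodromy}
Let $\ee_0,\ee_1$ be the standard basis of $\C^2$.
In $(\C^2)^{\ot n}$, let $\ee_I$ be the tensor whose $k$th factor is $\ee_1$ for $k\in I$
and $\ee_0$ for $k\notin I$, and put $\uu=\ee_1\ot\cdots\ot\ee_1$.

\begin{Fact}[{\cite[Theorem 3.3 and Corollary 3.5]{GM}}]\label{fact:mat}
  Under the condition {\rm(\ref{eq:irr})}, the solution space can be identified with
  $(\C^2)^{\ot n}$ in such a way that $\Mon$ is generated by the following
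  maps $M_0,\dots,M_n$. For $k\geq1$, the map $M_k$ acts by
  \[
    G_k=\begin{pmatrix}1&-\ga_k^{-1}\\0&\ga_k^{-1}\end{pmatrix}
  \]
  on the $k$th factor and trivially on the others.
  The map $M_0$ is $w\mapsto w-\ell(w)\uu$, where $\ell$ is the linear form with
  \begin{align*}
    \ell(\ee_\emptyset)&=(-1)^n\frac{(\al-1)(\be-1)}{\al\be}\prod_{k=1}^n\ga_k,\\
    \ell(\ee_I)&=(-1)^{n+|I|}\frac{\al\be+(-1)^{|I|}\ga_I}{\al\be}\prod_{k\notin I}\ga_k
    \qquad(I\neq\emptyset).
  \end{align*}
\end{Fact}
We write $\Mon(\al,\be,\ga)$ for this matrix group.
Note that $\ell\neq0$, $M_0\uu=\de\uu$ and $\det M_0=\de$.
All entries of the $M_i^{\pm1}$ lie in
$\Z[\al^{\pm1},\be^{\pm1},\ga_1^{\pm1},\dots,\ga_n^{\pm1}]$.
If the parameters are algebraic, then $\sigma\in\Gal(\overline{\Q}/\Q)$, applied entrywise, maps
$\Mon(\al,\be,\ga)$ isomorphically onto $\Mon(\al^\sigma,\be^\sigma,\ga^\sigma)$.
We call the triples $(\al^\sigma,\be^\sigma,\ga^\sigma)$ the \emph{conjugates} of $(\al,\be,\ga)$.

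\section{Invariant Hermitian form}\label{section:form}
Let $\T$ be the unit circle in $\C$.
\begin{Def}
  The triple $(\al,\be,\ga)$ is \emph{separated} if $\al,\be$ are distinct points of $\T$
  and one of the two open arcs of $\T-\{\al,\be\}$ contains every $\ga_I$ with $|I|$ even,
  while the other contains every $\ga_I$ with $|I|$ odd.
  We denote the first arc by $U$ and the second by $V$.
\end{Def}
A separated triple satisfies (\ref{eq:irr}). It also has $\ga_k\neq1$ for all $k$,
since $1\in U$ and $\ga_k\in V$.

\begin{Lem}\label{lem:diag}
  Assume {\rm(\ref{eq:irr})} and $\ga_1,\dots,\ga_n\neq1$.
  There are a basis $\{\ff_I\}$ and a constant $\kappa\neq0$ such that $\uu=\sum_I\ff_I$,
  the map $M_k$ $(k\geq1)$ multiplies $\ff_I$ by $\ga_k^{-1}$ if $k\in I$ and fixes it otherwise, and
  \begin{align}\label{eq:weight}
    \ell(\ff_I)=\kappa\,(-1)^{|I|}
    \Big(\frac1{\ga_I}+\frac{\ga_I}{\al\be}-\frac1\al-\frac1\be\Big).
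  \end{align}
  Moreover, $\tr(M_0M_1\cdots M_n)=\al^{-1}+\be^{-1}$.
\end{Lem}
\begin{proof}
  The vectors $\bg_k=\ee_0/(1-\ga_k)$ and $\bh_k=\ee_1-\bg_k$ are eigenvectors of $G_k$ with
  eigenvalues $1$ and $\ga_k^{-1}$.
  Let $\ff_I$ be the tensor whose $k$th factor is $\bh_k$ for $k\in I$ and $\bg_k$ for $k\notin I$.
  The assertions on $\uu$ and $M_k$ follow.
  Comparing values on each $\ee_I$, we see that
  \[
    \ell=\bigotimes_{k=1}^n(-\ga_k,1)+\frac1{\al\be}\bigotimes_{k=1}^n(-\ga_k,-\ga_k)
    -\Big(\frac1\al+\frac1\be\Big)\bigotimes_{k=1}^n(-\ga_k,0).
  \]
  With $\kappa_k=\ga_k/(\ga_k-1)$, these row vectors take the following values:
  \[
    \begin{array}{c|ccc}
      &\bg_k&\bh_k&G_k\ee_1\\ \hline
      (-\ga_k,1)&\kappa_k&-\kappa_k/\ga_k&1+1/\ga_k\\
      (-\ga_k,-\ga_k)&\kappa_k&-\kappa_k\ga_k&0\\
      (-\ga_k,0)&\kappa_k&-\kappa_k&1
    \end{array}
  \]
  The first two columns give (\ref{eq:weight}) with $\kappa=\kappa_1\cdots\kappa_n$.
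  For $D=M_1\cdots M_n$, the last column gives $\ell(D\uu)=\tr D-\al^{-1}-\be^{-1}$.
  It remains to note that $\tr(M_0D)=\tr D-\ell(D\uu)$.
\end{proof}

\begin{Lem}\label{lem:unitary}
  Assume {\rm(\ref{eq:irr})} and $\ga_1,\dots,\ga_n\neq1$.
  Then $\Mon(\al,\be,\ga)$ preserves a positive definite Hermitian form
  if and only if $(\al,\be,\ga)$ is separated.
\end{Lem}
\begin{proof}
  Since $\ga_k^{-1}$ and $\de$ are eigenvalues of the generators, either condition implies
  $|\ga_k|=|\de|=|\al\be|=1$. So we assume these equalities.

  The $\ff_I$ belong to distinct characters of $\langle M_1,\dots,M_n\rangle$.
  Hence a positive definite form is invariant under $M_1,\dots,M_n$ exactly when
  the $\ff_I$ are orthogonal; their lengths are arbitrary.
  The map $M_0-1$ has kernel $\ker\ell$ and image $\C\uu$, and $M_0\uu=\de\uu$.
  Thus $M_0$ is unitary exactly when $\ker\ell=\uu^\perp$, that is, when
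  $(\ell(\ff_I))_I$ is proportional to $(\langle\ff_I,\uu\rangle)_I=(\|\ff_I\|^2)_I$.
  Choose $\mu$ with $\mu^2=\al\be$, and put
  \[
    \tau=(\al+\be)/\mu,\qquad \varphi(z)=2\re(z/\mu)-\tau .
  \]
  By (\ref{eq:weight}), we have $\ell(\ff_I)=\kappa\mu^{-1}(-1)^{|I|}\varphi(\ga_I)$.
  So an invariant positive definite form exists if and only if
  \begin{align}\label{eq:ray}
    \text{all the numbers $(-1)^{|I|}\varphi(\ga_I)$ lie on one open ray from $0$.}
  \end{align}

  If (\ref{eq:ray}) holds, then $\varphi(1)/\varphi(\ga_1)<0$, so $\tau$ lies strictly between
  $2\re(1/\mu)$ and $2\re(\ga_1/\mu)$. Thus $-2<\tau<2$, and the roots $\al/\mu$, $\be/\mu$ of
  $X^2-\tau X+1$ are distinct points of $\T$.
  We may therefore assume, for both implications, that $\al,\be$ are distinct points of $\T$.
  Then $\varphi$ is a non-constant real affine function vanishing at $\al$ and $\be$.
  It is positive on one arc of $\T-\{\al,\be\}$ and negative on the other,
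  so (\ref{eq:ray}) says precisely that $(\al,\be,\ga)$ is separated.
\end{proof}

\begin{Prop}\label{prop:criterion}
  For any $n\geq1$, the group $\Mon$ is finite irreducible if and only if
  $\al,\be,\ga_1,\dots,\ga_n$ are roots of unity and every conjugate of $(\al,\be,\ga)$ is separated.
\end{Prop}
\begin{proof}
  Let $\Mon$ be finite irreducible. Then (\ref{eq:irr}) holds, and $\ga_k\neq1$ because
  $G_k$ has infinite order for $\ga_k=1$.
  The eigenvalues $\ga_k^{-1}$ and $\de$ are roots of unity, hence so is $\al\be$.
  The number $\al+\be=\al\be\tr(M_0M_1\cdots M_n)$ is a sum of roots of unity.
  Therefore $\al$ and $\be$ are algebraic integers.
  Each group $\Mon(\al^\sigma,\be^\sigma,\ga^\sigma)$ is finite and so preserves
  a positive definite form. By Lemma \ref{lem:unitary}, every conjugate is separated.
  In particular, all conjugates of $\al$ and $\be$ lie on $\T$, and Kronecker's theorem
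  \cite{Kronecker} shows that $\al$ and $\be$ are roots of unity.

  Conversely, suppose that the parameters are powers of a root of unity $\zeta$ and that
  every conjugate is separated. Then (\ref{eq:irr}) holds, so $\Mon$ is irreducible
  and is contained in $\GL_{2^n}(\Z[\zeta])$.
  By Lemma \ref{lem:unitary}, each of the finitely many groups
  $\Mon(\al^\sigma,\be^\sigma,\ga^\sigma)$ is bounded.
  Only finitely many elements of $\Z[\zeta]$ have all their conjugates below a given bound,
  so $\Mon$ is finite.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{section:proof}
From now on, $n\geq3$. We use the following description of the arcs.
Let $\al,\be\in\T-\{1\}$ be distinct, let $U$ be the arc of $\T-\{\al,\be\}$ containing $1$,
and let $V$ be the other arc. Then $U$ and $-V$ have the same midpoint, so
\begin{align}\label{eq:arcs}
  U=\Big\{\ex(s+r)\ \Big|\ |r|<\frac14-\frac\eta2\Big\},\quad
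  -V=\Big\{\ex(s+r)\ \Big|\ |r|<\frac14+\frac\eta2\Big\}
\end{align}
for real numbers $s,\eta$ with $|\eta|<\frac12$ and $|s|<\frac14-\frac\eta2$.
Since $\al,\be$ are the endpoints of $U$, we have
\begin{align}\label{eq:ends}
  \al\be=\ex(2s),\qquad \be\al^{-1}=-\ex(\pm\eta).
\end{align}

\subsection{Proof of ``if'' part}
\begin{Lem}\label{lem:if}
  If $(\al,\be,\ga_k)$ is separated for each $k$ and {\rm (B)} holds,
  then $(\al,\be,\ga)$ is separated.
\end{Lem}
\begin{proof}
  We have $1\in U$ and $\ga_k\in V$ for all $k$.
  After reordering, $\ga_3=\cdots=\ga_n=-1$. Then every $(-1)^{|I|}\ga_I$ is one of
  \[
    1,\quad-\ga_1,\quad-\ga_2,\quad\ga_1\ga_2,
  \]
  and it suffices to show that these four points lie in $W=U\cap(-V)$.
  As $-1=\ga_3\in V$, we have $1\in W$. We also note the following.
  \begin{enumerate}[(i)]
  \item If $\be\al^{-1}=-1$, then $W=-V$, so $-\ga_1,-\ga_2\in W$.
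  \item If $\de=-1$, then $\ga_1\ga_2=\al\be$. By (\ref{eq:arcs}) and (\ref{eq:ends}),
    the map $z\mapsto\al\be/z$ preserves $W$, so $\ga_1\ga_2\in W$.
  \end{enumerate}
  If neither $\ga_1$ nor $\ga_2$ is $-1$, then by (B) both (i) and (ii) apply.
  If exactly one is $-1$, then $\{-\ga_1,-\ga_2\}=\{1,\ga_1\ga_2\}$, so either of (i), (ii) suffices,
  and by (B) one of them applies.
  If both are $-1$, all four points equal $1$.
\end{proof}

Assume (A) and (B). By Proposition \ref{prop:criterion} for one variable,
$\al,\be,\ga_1,\dots,\ga_n$ are roots of unity and all conjugates of each $(\al,\be,\ga_k)$ are separated.
The condition (B) is preserved under Galois conjugation.
By Lemma \ref{lem:if}, all conjugates of $(\al,\be,\ga)$ are separated, and
$\Mon$ is finite irreducible by Proposition \ref{prop:criterion}.

\subsection{Proof of ``only if'' part}
\begin{Lem}\label{lem:key}
  If $(\al,\be,\ga)$ is separated, then
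  \[
    |(1+\om_i)(1+\om_j)(1+\om_k)|<1
  \]
  for any three distinct indices $i,j,k\in\{1,\dots,n+2\}$.
\end{Lem}
\begin{proof}
  For $m\leq n$, write $\ga_m=-\ex(y_m)$ with $|y_m|\leq\frac12$, and put $y_I=\sum_{m\in I}y_m$.
  With $s$ and $\eta$ as in (\ref{eq:arcs}), set
  \[
    y_{n+1}=\eta,\qquad y_{n+2}=2s-(y_1+\cdots+y_n).
  \]
  By (\ref{eq:ends}), we have $\om_m=-\ex(\pm y_m)$, and hence $|1+\om_m|=2|\sin\pi y_m|$,
  for all $m=1,\dots,n+2$.

  The point $\ex(y_I)=(-1)^{|I|}\ga_I$ lies in $U$ for even $|I|$ and in $-V$ for odd $|I|$.
  So there are integers $N_I$, with $N_\emptyset=0$, such that
  \[
    |s-y_I-N_I|<\frac14-(-1)^{|I|}\frac\eta2 .
  \]
  Adding these inequalities for $I$ and $I\cup\{m\}$, where $m\notin I$, gives
  $|N_{I\cup\{m\}}-N_I|<\frac12+|y_m|\leq1$. Thus every $N_I$ is zero, and
  \begin{align}\label{eq:lift}
    |2s-2y_I|+(-1)^{|I|}y_{n+1}<\frac12\qquad\text{for all } I.
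  \end{align}

  Now let $\vep_1,\dots,\vep_{n+2}\in\{\pm1\}$ satisfy
  \begin{align}\label{eq:parity}
    \vep_1\cdots\vep_{n+1}\,(\vep_{n+2})^n=1,
  \end{align}
  and take $I=\{m\leq n\mid\vep_m\neq\vep_{n+2}\}$. Then $(-1)^{|I|}=\vep_{n+1}$ and
  \[
    \vep_{n+2}(2s-2y_I)=\vep_1y_1+\cdots+\vep_ny_n+\vep_{n+2}y_{n+2}.
  \]
  Hence (\ref{eq:lift}) yields $\sum_{m=1}^{n+2}\vep_my_m<\frac12$.

  The relation (\ref{eq:parity}) involves $n+2$ of the signs if $n$ is odd, and $n+1$ if $n$ is even.
  As $n\geq3$, it involves at least five.
  So it involves two signs $\vep_p,\vep_q$ with $p,q\notin\{i,j,k\}$, and we may suppose $|y_p|\geq|y_q|$.
  Choose $\vep_m$ with $\vep_my_m=|y_m|$ for all $m\neq q$, and then choose $\vep_q$ so that
  (\ref{eq:parity}) holds. We obtain
  \[
    |y_i|+|y_j|+|y_k|\leq\sum_{m\neq q}|y_m|-|y_q|\leq\sum_{m=1}^{n+2}\vep_my_m<\frac12 .
  \]
  By the inequality of arithmetic and geometric means and the concavity of the sine on $[0,\pi/2]$,
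  \[
    \prod_{m\in\{i,j,k\}}2\sin\pi|y_m|
    \leq\Big(2\sin\frac{\pi(|y_i|+|y_j|+|y_k|)}{3}\Big)^3
    <\Big(2\sin\frac\pi6\Big)^3=1. \qedhere
  \]
\end{proof}

Assume that $\Mon$ is finite irreducible. By Proposition \ref{prop:criterion}, the parameters
$\al,\be,\ga_k$ are roots of unity and every conjugate of $(\al,\be,\ga)$ is separated.
Taking only $I=\emptyset$ and $I=\{k\}$, we see that every conjugate of $(\al,\be,\ga_k)$ is separated.
Thus (A) follows from the same proposition for one variable.

For distinct $i,j,k$, consider the algebraic integer $\xi=(1+\om_i)(1+\om_j)(1+\om_k)$.
Lemma \ref{lem:key}, applied to $(\al^\sigma,\be^\sigma,\ga^\sigma)$, gives $|\xi^\sigma|<1$ for every $\sigma$.
The norm of $\xi$ is then a rational integer of absolute value less than $1$, so $\xi=0$.
Hence $-1$ occurs among any three of $\om_1,\dots,\om_{n+2}$, which is (B).
This proves Theorem \ref{th:main}. \qed

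\begin{Rem}
  For $n=2$, the relation (\ref{eq:parity}) involves only three signs, and Lemma \ref{lem:key} is false.
  For example, let $(a,b,c_1,c_2)=(\frac16,\frac12,\frac13,\frac13)$.
  The triple $(\al,\be,\ga)$ is separated, and its only other conjugate is its complex conjugate,
  so $\Mon$ is finite irreducible.
  However, $\om_1=\om_2=\om_3=\ex(\frac13)$, so the product in Lemma \ref{lem:key} has absolute value $1$
  and (B) fails. This explains why Kato's conditions \cite{Kato} for $F_4$ take a different form.
\end{Rem}

\end{document}
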